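# A direct proof of the 3/2 theorem for strategy-proof stable marriage with one-sided ties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamada, Miyazaki and Yanagisawa proved that, when only men's lists contain ties, a man-strategy-proof mechanism can approximate the largest stable matching within a factor of 3/2, and no better. The known proofs build an auxiliary market and apply a strategy-proofness theorem to it. We give a short proof that needs no auxiliary market and no earlier theorem. Strategy-proofness, including against coalitions, follows by pausing the algorithm at one moment and applying the pigeonhole principle.

## 1. The theorem

There are $n$ men and $n$ women. Each person lists some members of the other side in order of preference. Men's lists may contain ties, and women's lists are strict. Everyone prefers a listed partner to being single, and being single to an unlisted partner.

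A man–woman pair is *acceptable* if each lists the other. A *matching* $M$ is a set of disjoint acceptable pairs, and $M(p)$ denotes the partner of $p$. An acceptable pair *blocks* $M$ if both members strictly prefer each other to their outcomes in $M$. A matching is *stable* if no pair blocks it. Finding a largest stable matching in this model is the problem MAX SMTI-1TM.

A *mechanism* maps instances to matchings. It is *$r$-approximate-stable* if its output $M$ is always stable and satisfies $|N|\le r|M|$ for every stable matching $N$. It is *man-strategy-proof* if no man can obtain an outcome he strictly prefers by submitting a false list. It is *man-strategy-proof against coalitions* if no nonempty set of men can change their lists so that each of them obtains an outcome he strictly prefers.

**Theorem** (Hamada, Miyazaki and Yanagisawa [8])**.**

**(a)** *There is a $3/2$-approximate-stable mechanism that is man-strategy-proof, even against coalitions, and runs in linear time.*

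**(b)** *For $r<3/2$, no $r$-approximate-stable mechanism is man-strategy-proof, whatever its running time.*

## 2. Earlier proofs and what is new

The original proof of (a) in [8] builds on Király's algorithm [10]. It replaces each woman by two women and a dummy man, and runs the Gale–Shapley algorithm [4] on the resulting strict instance. It then translates blocking pairs, short augmenting paths and manipulations between the two instances. Strategy-proofness comes from the theorem of Dubins and Freedman [3] and Roth [11].

The simplest earlier proof I know is Yokoi's [12], specialised to marriage. Yokoi observes that the mechanism of [8] amounts to proposing twice to each member of a tie, and replaces the dummy men by parallel copies of each pair. Csáji [1] uses such copies to give short approximation proofs in more general models. For strategy-proofness, Yokoi invokes the theorem of Hatfield and Milgrom [9] on matching with contracts. That theorem rests in turn on the existence of a proposer-optimal stable allocation and on the rural hospitals theorem.

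Related incentive results also use auxiliary markets. Goko, Makino, Miyazaki and Yokoi [7] analyse a double-proposal algorithm for lower quotas directly, but prove its strategy-proofness by extending the reduction of [8]. The Pareto-stable mechanisms of [2, 6] are analysed through markets with transfers.

**What is new.** The contribution is a self-contained proof, whose main step is the counting argument of Section 3.3. That argument replaces the auxiliary market, the translation of manipulations, and the imported theorem together with its proof. It uses neither stability, nor man-optimality, nor the rural hospitals theorem, nor independence of the order of proposals. Two smaller simplifications are a direct count in place of the decomposition into paths and cycles, and a use of symmetry in place of the enumeration of matchings in (b).

**What is borrowed.** The mechanism is that of [8], in the form described in [12]. The configuration excluded in Section 3.2 and the instance in Section 4 also appear in [8].

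The idea of examining the men who gain, and a last event involving them, comes from Gale and Sotomayor's proof of Hwang's blocking lemma [5]. That proof compares two finished matchings, splits into two cases according to whether the gaining men have the same set of partners in both, and finds a blocking pair in each case. Counting *during* the run removes the case split and the passage through blocking pairs. I am not aware of an earlier appearance of this form of the argument.

## 3. Proof of (a)

**The mechanism.** A *proposal* is a triple $(m,w,i)$ with $i\in\{1,2\}$, called the first or second proposal of man $m$ to woman $w$.

Each man follows a fixed *script*. He ignores the women who do not list him and takes his ties from best to worst, counting an untied woman as a tie of size one. He goes through each tie twice, in index order, making first proposals on the first pass and second proposals on the second. For example, the list $(w_1\ w_2)\ w_3$ gives the script

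$$(m,w_1,1),\ (m,w_2,1),\ (m,w_1,2),\ (m,w_2,2),\ (m,w_3,1),\ (m,w_3,2).$$

Each woman ranks all second proposals above all first proposals, and ranks proposals of the same kind by her list.

A man is *free* if no woman holds a proposal of his. Initially all men are free. Repeat the following step as long as possible:

> A free man who has not finished his script makes his next proposal. The woman holds it. If she now holds two proposals, she rejects the worse one.

The proposals held at the end define the output matching $M$. The free man may be chosen by any deterministic rule, for instance from a queue. Scripts and ranks can be prepared by bucket sorting, and there are at most two constant-time steps per acceptable pair. The running time is therefore linear.

Two facts are immediate from the description.

* **(F1)** A man makes a proposal only after all earlier ones in his script have been rejected. He ends with exactly one proposal held, or with his whole script rejected.
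* **(F2)** A woman who has received any proposal holds the best one she has received so far.

### 3.1 Stability

Let $(m,w)$ be an acceptable pair such that $m$ strictly prefers $w$ to his outcome in $M$. By (F1), $w$ received and rejected both of his proposals to her. By (F2), she ends with a proposal better than $(m,w,2)$. Thus:

> **(∗)** $w$ rejects both $(m,w,1)$ and $(m,w,2)$, and ends with a second proposal from a man she prefers to $m$.

In particular, $(m,w)$ does not block $M$. Hence $M$ is stable.

### 3.2 The ratio

Let $N$ be a stable matching. Call a person *lost* if he or she is matched in $N$ but single in $M$. The $N$-partner of a lost person is matched in $M$, since otherwise the two would block $M$. Charge the lost person to the pair of $M$ containing that partner.

Suppose a pair $(m,w)\in M$ is charged twice. Then $m'=N(w)$ and $w'=N(m)$ are both single in $M$.

* By (∗) applied to $(m',w)$, the woman $w$ ends with $(m,w,2)$ and prefers $m$ to $m'$.
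* By (F2), $w'$ received no proposal. So $m$ made $(m,w,2)$ without having made $(m,w',1)$. By the form of his script, he strictly prefers $w$ to $w'$.

Then $(m,w)$ blocks $N$, a contradiction. So at most $|M|$ people are lost. Every person matched in $N$ is either matched in $M$ or lost, and therefore

$$2|N|\le 2|M|+|M|=3|M|.$$

### 3.3 Strategy-proofness

Suppose a nonempty coalition of men change their lists and all strictly gain. Compare the *truthful run* with the *manipulated run*. The women rank proposals in the same way in both runs, and every man outside the coalition has the same script in both.

Call a proposal *marked* if it is held at the end of the manipulated run. Each person is involved in at most one marked proposal. Call a man a *winner* if he has a marked proposal and it is rejected in the truthful run. Every member of the coalition is a winner, by (∗) applied in the truthful run to him and his new partner.

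Let $k\ge1$ be the number of winners. Their marked proposals go to $k$ different women. **Pause the truthful run just after the last of these $k$ proposals is rejected.**

By (F2), each of the $k$ women now holds a proposal better than her marked one. These held proposals come from $k$ different men. The winner who has just been rejected is free, so he is not among them. Hence one of these proposals, say $e=(m,w,i)$, comes from a man $m$ who is not a winner.

This man is outside the coalition, so his script is the same in both runs. All proposals before $e$ in his script have been rejected in the truthful run. Since he is not a winner, none of them is marked. So in the manipulated run he does not end at any of them, and by (F1) he makes the proposal $e$.

Thus, in the manipulated run, $w$ receives $e$ but ends with her marked proposal, which is worse. This contradicts (F2) and completes the proof of (a). ∎

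## 4. Proof of (b)

Consider the following instance, in which $b$ is indifferent between $x$ and $y$. Add a fourth man with an empty list so that the two sides have equal size.

$$
\begin{array}{ll@{\qquad\qquad}ll@{\qquad}ll}
a: & x\ \ x' & x: & b\ \ a & x': & a\\
b: & (x\ \ y) & y: & b\ \ c & y': & c\\
c: & y\ \ y' & & & &
\end{array}
$$

Take any $r$-approximate-stable mechanism with $r<3/2$. Its output matches $b$, since otherwise $(b,x)$ blocks. The instance is symmetric under exchanging $(a,x,x')$ with $(c,y,y')$, so we may assume that $b$ gets $x$. Then $a$ does not get his first choice.

Now let $a$ list only $x$. In the new instance, $\{(a,x),(b,y),(c,y')\}$ is stable: $a$ and $b$ have first choices, and so does $y$, the only woman whom $c$ prefers to his partner. Since $2r<3$, the mechanism must output three pairs. So it matches $a$, necessarily to $x$, and $a$ has gained by lying. ∎
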